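\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\D{{\mathcal D}}
\def\ilim{\underleftarrow{\lim}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Folding points in arbitrary chainable continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B45, 37E05, 54F15}
\keywords{inverse limit space, folding point, endpoint, double spiral, retractability}

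\begin{abstract}
We characterize the folding points of an inverse limit of intervals in terms of its bonding maps, assuming only that these are continuous and surjective. For a piecewise monotone map, the folding points are the backward orbits in the omega-limit set of those critical points which pass a parity test. We also determine, for every interval map, when all folding points are endpoints. These results extend, and in one respect correct, theorems of Anu\v si\'c and \v Cin\v c on long-zigzag maps. Finally, we answer one of their questions in the negative: there is a locally eventually onto map whose inverse limit has double spiral points in every representation.
\end{abstract}

\maketitle

\section{Introduction}

The one-dimensional hyperbolic attractors studied by Williams \cite{Wil} are locally products of a Cantor set and an arc. Inverse limits $\ilim\{I,f\}$ of interval maps also occur as attractors of planar homeomorphisms \cite{BaMa}, but they have this structure only in part. A point is called a \emph{folding point} if none of its neighbourhoods is homeomorphic to $S\times(0,1)$ with $S$ zero-dimensional. The problem we address is to read off the set $\F$ of folding points from the bonding map.

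Let $C$ be the critical set of $f$, with $0$ and $1$ included. For piecewise monotone maps whose inverse branches do not expand intervals, Raines \cite{Raines} proved that
\begin{equation}\label{eq:Raines}
\F=\{x: x_n\in\omega(C)\text{ for every }n\ge0\}.
\end{equation}
The widest class treated so far is, to our knowledge, that of Anu\v si\'c and \v Cin\v c \cite[Theorem 5.1]{AC}, who state \eqref{eq:Raines} for \emph{long-zigzag} maps (see Section~\ref{sec:prel}). They note that the formula fails in general, and that it is hard to decide whether a so-called double spiral point is a folding point \cite[Remark 5.2]{AC}. Here we remove all hypotheses on $f$, by following intervals instead of critical points.

\begin{definition}\label{def:intro}
A \emph{fold} of $f\colon I\to I$ is an interval $J=[a,b]$ with $a\neq b$ and $f(a)=f(b)$. Put $\|J\|_n=\max_{0\le i\le n}2^{-i}|f^{n-i}(J)|$. An open set $V\subset I$ is \emph{tame} if the orbits of $0$ and $1$ visit it only finitely many times and
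$$\sup\{\|J\|_n: J\text{ is a fold and }f^n(J)\subset V\}\to0\quad\text{as }n\to\infty.$$
We write $\Phi(f)$ for the set of points which lie in no tame open set.
\end{definition}

If $f$ is constant on no interval, then $\|J\|_n$ can be replaced here by the length $|f^n(J)|$. Our results are the following.

\medskip
{\bf (1) Folding points of arbitrary maps.} The set $\Phi(f)$ takes the place of $\omega(C)$.

\smallskip
{\bf Theorem~\ref{thm:single}.} \emph{For every continuous surjection $f\colon I\to I$, a point $x\in\ilim\{I,f\}$ is a folding point if and only if $x_n\in\Phi(f)$ for every $n\ge0$.}
\smallskip

We prove this for arbitrary sequences of bonding maps (Theorem~\ref{thm:main}), so the criterion applies to every chainable continuum. Along the way we characterize the sequences whose inverse limit is an arc (Theorem~\ref{thm:arc}), as asked in \cite[Problem 3]{AC}. For a single map, a different characterization of arcs is due to Greenwood and \v Stimac \cite{GS}.

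\medskip
{\bf (2) Essential critical points.} For piecewise monotone $f$ the set $\Phi(f)$ can be computed. Join two adjacent critical points if the iterates of the interval between them have lengths tending to $0$. This divides $C$ into \emph{clusters}. Let $C^*$ be the union of the clusters which have an odd number of elements or contain $0$ or $1$.

\smallskip
{\bf Theorem~\ref{thm:pm}.} \emph{If $f$ is piecewise monotone, then $\Phi(f)=\omega(C^*)$. In particular, \eqref{eq:Raines} holds if and only if $\omega(C^*)=\omega(C)$.}
\smallskip

Periodic attractors, wandering intervals and renormalizations are all allowed. The theorem also shows that \cite[Theorem 5.1]{AC} needs a further hypothesis: Example~\ref{ex:lzz} is a long-zigzag map for which \eqref{eq:Raines} is false. It suffices to exclude intervals whose iterates shrink to zero length (Corollary~\ref{cor:lzz}), so the locally eventually onto case is not affected. Our statements about \cite{AC} and its numbering refer to the arXiv text.

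\medskip
{\bf (3) Retractability and endpoints.} For tent maps, the coincidence of folding points and endpoints is governed by persistent recurrence \cite{AABC}. For long-zigzag locally eventually onto maps it is equivalent to non-retractability along $\omega(C)$ \cite[Section 6]{AC}. Theorem~\ref{thm:FEgen} gives a criterion for every map. In the piecewise monotone case it takes the following form, with the terms of Definition~\ref{def:retr}.

\smallskip
{\bf Theorem~\ref{thm:FEpm}(b).} \emph{Let $f$ be piecewise monotone. Every folding point is an endpoint if and only if $f$ is not essentially retractable and no two-sided periodic interval meets $\omega(C^*)$.}

\medskip
{\bf (4) Double spirals.} As a possible way to handle general maps, \cite[Question 4.11]{AC} asks whether every $\ilim\{I,f\}$ has a representation without double spiral points. It does not, even if the new bonding maps may vary.

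\smallskip
{\bf Theorem~\ref{thm:spiral}.} \emph{There is a locally eventually onto map $f$ such that every inverse limit $\ilim\{I,g_i\}$ homeomorphic to $\ilim\{I,f\}$ contains a double spiral point.}
\medskip

The paper is organized as follows. Section~\ref{sec:prel} fixes notation. Section~\ref{sec:folds} contains the main estimate, which says that small folds at many different levels cannot add up to a large one. Sections~\ref{sec:fp}, \ref{sec:pm}, \ref{sec:end} and \ref{sec:spiral} prove the results (1), (2), (3) and (4), respectively.

\section{Preliminaries and notation}\label{sec:prel}

Let $I=[0,1]$. A \emph{map} $I\to I$ is a continuous surjection, and open subsets of $I$ are relatively open. We write $[a,b]$ for the closed interval with ends $a$ and $b$, in either order, and $|J|$ for the length of $J$.

The \emph{critical set} $C$ of $f$ consists of $0$, $1$ and the points on no neighbourhood of which $f$ is injective. We put $\omega(A)=\bigcap_N\overline{\bigcup_{n\ge N}f^n(A)}$. The map $f$ is \emph{piecewise monotone} if $C$ is finite, and \emph{locally eventually onto (leo)} if every non-degenerate interval is mapped onto $I$ by some iterate. It is \emph{long-zigzag} \cite{AC} if there is $\eps>0$ such that $f^n$ is injective on $[a,b]$ whenever $|f^n(a)-f^n(b)|<\eps$ and $f^n$ maps the interior of $[a,b]$ into the interior of $[f^n(a),f^n(b)]$. An interval $J$ \emph{shrinks} if $|f^n(J)|\to0$.

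For maps $f_1,f_2,\ldots$ let
$$X=\ilim\{I,f_i\}=\{(x_0,x_1,\ldots): f_n(x_n)=x_{n-1}\text{ for all }n\ge1\}.$$
The projections $\pi_n(x)=x_n$ are surjective, and the sets $\pi_n^{-1}(V)$ with $V$ open form a basis. If all $f_i$ equal $f$, the points of $X$ are the \emph{backward orbits} of $f$, and $\hat f(x)=(f(x_0),x_0,x_1,\ldots)$ is a homeomorphism of $X$.

Write $f_{m,n}=f_{m+1}\circ\dots\circ f_n$, with $f_{n,n}$ the identity. We use the metrics
$$d(x,y)=\max_{i\ge0}2^{-i}|x_i-y_i|,\qquad d_n(s,t)=\max_{0\le i\le n}2^{-i}|f_{i,n}(s)-f_{i,n}(t)|$$
on $X$ and on $I$, and we denote the $d_n$-diameter of $J\subset I$ by $\|J\|_n$. This agrees with Definition~\ref{def:intro}. For $j\le n$ and $x,y\in X$,
\begin{equation}\label{eq:metric}
d_j(x_j,y_j)\le d_n(x_n,y_n)\le d(x,y)\le\max\{d_j(x_j,y_j),2^{-j}\}.
\end{equation}

Each subcontinuum of $X$ is the inverse limit of its projections. The continuum $X$ contains no simple triod, any two of its subcontinua have connected intersection, and its non-degenerate locally connected subcontinua are arcs \cite[Chapter 12]{Na}.

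A point $x$ is an \emph{endpoint} if of any two subcontinua containing $x$, one contains the other. It is an \emph{$L$-endpoint} if it lies in the interior of no arc, where the interior of an arc is the arc without its two ends. The sets $\E$ and $\LL$ of these points satisfy $\E\subset\LL\subset\F$.

\begin{observation}\label{obs:ends}
If $K\subset X$ is an arc, $e\in K$, and $e_n$ is an end of $\pi_n(K)$ for all large $n$, then $e$ is an end of $K$. Indeed, two subarcs containing $e$ have nested projections for all large $n$, so they are nested.
\end{observation}

We need two further known results.

\begin{proposition}[\cite{FRS}; see \cite{Mat} for trees]\label{prop:FRS}
Let $f$ be a map and $J$ a closed interval which does not shrink. Then there is $p\ge1$ such that, for each $s\ge0$, the intervals $f^{ip+s}(J)$ converge as $i\to\infty$ to a non-degenerate interval $P$ with $f^p(P)=P$. In particular, $\inf_n|f^n(J)|>0$.
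\end{proposition}

\begin{proposition}[Nachbin]\label{prop:Nachbin}
Let $\preceq$ be a partial order with closed graph on a compact metric space $N$. Then there is a continuous $\theta\colon N\to\R$ such that $\theta(y)<\theta(z)$ whenever $y\prec z$.
\end{proposition}

\begin{proof}
By Nachbin's separation theorem \cite[Chapter I]{Nach}, for each pair $y\prec z$ there is a continuous order-preserving $g\colon N\to[0,1]$ with $g(y)<g(z)$. This inequality is an open condition, so by the Lindel\"of property countably many functions $g_i$ serve for all pairs. Put $\theta=\sum_i2^{-i}g_i$.
\end{proof}

\section{Folds in interval maps}\label{sec:folds}

In this section $X=\ilim\{I,f_i\}$ for an arbitrary sequence of maps.

\begin{definition}
Let $(W_n)_{n\ge m}$ be subsets of $I$ with $f_n(W_n)\subset W_{n-1}$. For $n>m$ and $k\ge m$ put
$$\lambda_n=\sup\{\|J\|_n: J\subset W_n\text{ is a fold of }f_n\},\qquad \Lambda_k=\max\Big\{2^{-k},\sup_{n>k}\lambda_n\Big\},$$
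with $\sup\emptyset=0$. The sequence $(W_n)$ is \emph{tame} if $\lambda_n\to0$ and $0,1\notin W_n$ for all large $n$.

The \emph{full pull-back} of $V\subset I$ from level $m$ is the sequence $(f_{m,n}^{-1}(V))_{n\ge m}$. If $x_m\in V$, the \emph{pull-back of $V$ along $x$} from level $m$ consists of the components of these sets which contain $x_n$. If no level is mentioned, then $m=0$.
\end{definition}

The numbers $\Lambda_k$ do not increase, and they tend to $0$ if $\lambda_n\to0$. The point of the next lemma is that it involves the supremum of the $\lambda_n$, and not their sum.

\begin{lemma}\label{lem:between}
Let $n\ge k\ge m$ and $t\in[a,b]\subset W_n$. If $f_{k,n}(t)$ is not strictly between $f_{k,n}(a)$ and $f_{k,n}(b)$, then $\min\{d_n(t,a),d_n(t,b)\}\le\Lambda_k$. Consequently,
\begin{equation}\label{eq:diam}
\|[a,b]\|_n\le\|[f_{k,n}(a),f_{k,n}(b)]\|_k+3\Lambda_k.
\end{equation}
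\end{lemma}

\begin{proof}
We may assume $t\neq a,b$. Let $a_j,b_j,t_j$ be the images of $a,b,t$ under $f_{j,n}$. There is $j$ with $k<j\le n$ such that $t_j$ is strictly between $a_j$ and $b_j$, while $t_{j-1}$ is not strictly between $a_{j-1}$ and $b_{j-1}$. After exchanging $a$ and $b$ if necessary, $b_{j-1}\in[a_{j-1},t_{j-1}]$. So there is $a'\in[a_j,t_j]$ with $f_j(a')=f_j(b_j)$. The interval $[a',b_j]$ is a fold of $f_j$ which contains $t_j$ and lies in $f_{j,n}([a,b])\subset W_j$. Thus $d_j(t_j,b_j)\le\lambda_j$, and \eqref{eq:metric} gives $d_n(t,b)\le\Lambda_k$.

It follows that each point of $[a,b]$ is within $d_n$-distance $\Lambda_k$ of the set $f_{k,n}^{-1}([a_k,b_k])$. This set has $d_n$-diameter at most $\|[a_k,b_k]\|_k+2^{-k}$, which gives \eqref{eq:diam}.
\end{proof}

In the opposite direction, a continuous family of arcs allows only small folds.

\begin{lemma}\label{lem:family}
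Let $S$ be a compact metric space, let $h\colon S\times[-1,1]\to X$ be an embedding, and put $h_{n,s}(\tau)=\pi_n(h(s,\tau))$.
\begin{itemize}
\item[(a)] The supremum of $\|J\|_n$, over all $s\in S$ and all folds $J$ of $f_n$ contained in $h_{n,s}([-1,1])$, tends to $0$.
\item[(b)] For all large $n$, all $s\in S$ and all $|\tau|\le1/2$, the point $h_{n,s}(\tau)$ is strictly between $h_{n,s}(-1)$ and $h_{n,s}(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $J=[h_{n,s}(\sigma),h_{n,s}(\sigma')]$. The points $h(s,\sigma)$ and $h(s,\sigma')$ have the same coordinates up to $n-1$, so their distance is at most $2^{-n}$. Since $h^{-1}$ and $h$ are uniformly continuous, the diameter of the arc $h(\{s\}\times[\sigma,\sigma'])$ is bounded by a quantity which depends only on $n$ and tends to $0$. The $n$-th projection of this arc contains $J$, so $\|J\|_n$ has the same bound.

(b) If the claim fails for $n,s,\tau$, then by symmetry we may assume $h_{n,s}(1)\in[h_{n,s}(-1),h_{n,s}(\tau)]$. So $h_{n,s}(1)=h_{n,s}(\sigma)$ for some $\sigma\le1/2$, and $d(h(s,1),h(s,\sigma))\le2^{-n}$. For large $n$ this contradicts the uniform continuity of $h^{-1}$.
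\end{proof}

The two lemmas characterize arcs. For criteria of local connectedness in general inverse limits, see \cite{FS}.

\begin{theorem}\label{thm:arc}
A non-degenerate subcontinuum $K\subset X$ is an arc if and only if $\lambda_n\to0$ for the sequence $W_n=\pi_n(K)$. In particular, $X$ is an arc if and only if $\sup\{\|J\|_n:J\text{ is a fold of }f_n\}\to0$.
\end{theorem}

\begin{proof}
($\Rightarrow$) Apply Lemma~\ref{lem:family}(a) with $S$ a single point.

($\Leftarrow$) For $y,z\in K$ let $H_j$ be the closure of the increasing union $\bigcup_{n\ge j}f_{j,n}([y_n,z_n])$. The intervals $H_j\subset\pi_j(K)$ are the projections of a continuum $H\subset K$ containing $y$ and $z$. By \eqref{eq:diam}, for every $k$,
$$\diam H\le\sup_{n\ge k}\|[y_n,z_n]\|_n\le\|[y_k,z_k]\|_k+3\Lambda_k.$$
Given $\eps>0$, fix $k$ with $3\Lambda_k<\eps/2$. Then $\diam H<\eps$ whenever $d(y,z)$ is small enough. So $K$ is locally connected, and hence an arc.
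\end{proof}

We now fix a setting which will be used several times. Let $x\in X$, let $V$ be an open neighbourhood of $x_m$, and let $(W_n)_{n\ge m}$ be a tame sequence which is either the full pull-back of $V$ or its pull-back along $x$. Choose $\rho>0$ with $V'=I\cap[x_m-\rho,x_m+\rho]\subset V$, and put $r=2^{-m-1}\rho$. Choose $k\ge m$ such that $3\Lambda_k<r$ and $0,1\notin W_n$ for all $n\ge k$.

Let $M=[u,v]$ be the component of $f_{m,k}^{-1}(V')$ containing $x_k$. Since $M\subset W_k$ contains neither $0$ nor $1$, the points $f_{m,k}(u)$ and $f_{m,k}(v)$ are at distance exactly $\rho$ from $x_m$. Hence $x_k\in\Int M$, and
$$N=\{y\in X: y_k\in M,\ d(x,y)\le r\}$$
is a compact neighbourhood of $x$. Moreover, for $n\ge k$ and $y\in N$,
\begin{equation}\label{eq:far}
f_{k,n}(t)\in\{u,v\}\quad\Longrightarrow\quad d_n(t,x_n)\ge2r\ \text{ and }\ d_n(t,y_n)\ge r.
\end{equation}
Let $(M_n(y))_{n\ge k}$ be the pull-back of $M$ along $y$ from level $k$, and let $K(y)$ be its inverse limit. This is the component of $\pi_k^{-1}(M)$ containing $y$.

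\begin{lemma}\label{lem:cross}
Let $y=x$, or let $y\in N$ be arbitrary if $(W_n)$ is the full pull-back. Then $K(y)$ is an arc with $y$ in its interior. Its ends $a,b$ satisfy $a_k=u$, $b_k=v$ and $M_n(y)=[a_n,b_n]$ for all $n\ge k$.
\end{lemma}

\begin{proof}
In both cases $M_n(y)\subset W_n$, so $0,1\notin M_n(y)$. As $M_{n+1}(y)$ is a component of $f_{n+1}^{-1}(M_n(y))$, its ends are mapped to ends of $M_n(y)$. Therefore $f_{k,n}$ maps the ends of $M_n(y)$ into $\{u,v\}$, and $\|M_n(y)\|_n\ge r$ by \eqref{eq:far}. If both ends had the same image, \eqref{eq:diam} would give $\|M_n(y)\|_n\le3\Lambda_k<r$. So one end $a_n$ is mapped to $u$ and the other end $b_n$ to $v$.

These ends define points $a,b\in K(y)$, and thus $\pi_n(K(y))=M_n(y)$ for $n\ge k$. By Theorem~\ref{thm:arc}, $K(y)$ is an arc. Its ends are $a$ and $b$ by Observation~\ref{obs:ends}, and they differ from $y$ by \eqref{eq:far}.
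\end{proof}

\section{Folding points}\label{sec:fp}

To obtain a product neighbourhood, we construct a continuous function which increases along the arcs $K(y)$. This idea comes from Whitney's work on regular families of curves \cite{Wh}; see also \cite{AM} for one-dimensional spaces.

\begin{theorem}\label{thm:main}
A point $x\in\ilim\{I,f_i\}$ is not a folding point if and only if, for some $m$, some open neighbourhood of $x_m$ has a tame full pull-back from level $m$.
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $h$ be a homeomorphism from $S_0\times(-2,2)$ onto a neighbourhood of $x$, with $x\in h(S_0\times\{0\})$. Take a compact neighbourhood $U\subset h(S_0\times(-1/2,1/2))$ of $x$, and let $S\subset S_0$ be the projection of the compact set $h^{-1}(U)$. We apply Lemma~\ref{lem:family} to $h|_{S\times[-1,1]}$.

Choose $m$ and an open $V\ni x_m$ with $\pi_m^{-1}(V)\subset U$, and let $W_n=f_{m,n}^{-1}(V)$. Each $t\in W_n$ equals $h_{n,s}(\tau)$ for some $s\in S$ and $|\tau|\le1/2$. For large $n$, part (b) of the lemma places $t$ strictly between the points $h_{n,s}(\pm1)$, which are not in $W_n$. So $t\neq0,1$, and the component of $W_n$ containing $t$ lies in $h_{n,s}([-1,1])$. Part (a) now gives $\lambda_n\to0$.

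($\Leftarrow$) We use the setting of Lemma~\ref{lem:cross} for the full pull-back. Let $q\colon\pi_k^{-1}(M)\to S$ be the quotient map onto the space of components. The space $S$ is compact, metrizable and zero-dimensional. For $y\in N$, let $<_n$ be the order of the interval $M_n(y)$ in which the end mapped to $u$ comes first. It depends only on this interval.

\emph{Step 1: the orders stabilize.} Let $y,z\in N$ with $q(y)=q(z)$, and let $n\ge j\ge k$ with $\Lambda_j<d(y,z)$. We claim that
\begin{equation}\label{eq:order}
y_n<_nz_n\iff y_j<_jz_j.
\end{equation}
Since $d(y,z)>2^{-j}$, \eqref{eq:metric} gives $d_n(y_n,z_n)=d(y,z)>\Lambda_j$. In particular $y_n\ne z_n$, so by symmetry it suffices to prove one implication. Let $y_n<_nz_n$, and let $a$ be as in Lemma~\ref{lem:cross}. Then $y_n\in[a_n,z_n]\subset W_n$, and $d_n(y_n,a_n)\ge r>\Lambda_j$ by \eqref{eq:far}. By Lemma~\ref{lem:between}, $y_j$ is strictly between $a_j$ and $z_j$. Thus $y_j<_jz_j$.

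\emph{Step 2: a closed order.} For $y,z\in N$ write $y\prec z$ if $q(y)=q(z)$ and $y_n<_nz_n$ for all large $n$. By \eqref{eq:order}, $\preceq$ is a partial order which is linear on each fibre of $q|_N$.

To see that it is closed, let $y^i\preceq z^i$, $y^i\to y$ and $z^i\to z$. Then $q(y)=q(z)$. Suppose that $z\prec y$, and fix $j\ge k$ with $\Lambda_j<d(y,z)$. Then $z_j<_jy_j$, and both points are interior to $M_j(y)$ by \eqref{eq:far}. For large $i$ we therefore have $M_j(y^i)=M_j(y)$, $z^i_j<_jy^i_j$ and $d(y^i,z^i)>\Lambda_j$. By \eqref{eq:order}, $z^i\prec y^i$, a contradiction.

\emph{Step 3: the product neighbourhood.} Take $\theta$ from Proposition~\ref{prop:Nachbin}. The function $H=(q,\theta)\colon N\to S\times\R$ is continuous and injective, hence an embedding. By compactness there is $\eta>0$ such that $|\theta(y)-\theta(z)|\ge\eta$ for all $y,z\in N$ with $q(y)=q(z)$ and $d(y,z)\ge r/2$.

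Let $y\in N$ with $d(x,y)<r/2$. The ends of $K(y)$ are at distance at least $2r$ from $x$. So $y$ is interior to a subarc of $K(y)$ which lies in $N$ and has both ends at distance $r$ from $x$. On this subarc $\theta$ is injective, hence monotone, and so it takes all values in $[\theta(y)-\eta,\theta(y)+\eta]$. Put
\begin{align*}
O&=\{y\in N: d(x,y)<r/2,\ |\theta(y)-\theta(x)|<\eta/2\},\\
R&=q(O)\times(\theta(x)-\eta/2,\theta(x)+\eta/2).
\end{align*}
We have shown that $H(O)\subset R\subset H(N)$. Hence $H^{-1}(R)$ is a neighbourhood of $x$ homeomorphic to $q(O)\times(0,1)$, and $q(O)$ is zero-dimensional.
\end{proof}

From now on $X=\ilim\{I,f\}$ for a single map $f$. An open set is tame in the sense of Definition~\ref{def:intro} exactly when its full pull-back is tame. Since $\|J\|_{n-m}\le2^m\|J\|_n$, a pull-back from level $m$ which is tame remains tame when it is reindexed to start at level $0$.

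\begin{theorem}\label{thm:single}
For every map $f$, a point $x\in\ilim\{I,f\}$ is a folding point if and only if $x_n\in\Phi(f)$ for every $n\ge0$.
\end{theorem}

\begin{proof}
If $x\notin\F$, then Theorem~\ref{thm:main} and reindexing give $x_m\notin\Phi(f)$ for some $m$. Conversely, if $x_m\notin\Phi(f)$, then $\hat f^{-m}(x)\notin\F$ by Theorem~\ref{thm:main}, and so $x\notin\F$.
\end{proof}

\begin{remark}\label{rem:light}
Suppose that $f$ is constant on no interval. If $\|J\|_n\ge\delta$, then $|f^{n-i}(J)|\ge\delta$ for some $i\le\log_2(1/\delta)$. By compactness, $|f^n(J)|$ is then bounded below by a positive number depending only on $f$ and $\delta$. So $\|J\|_n$ may be replaced by $|f^n(J)|$ in Definition~\ref{def:intro}.
\end{remark}

We can now recover the formula of \cite{AC} under a hypothesis which all leo maps satisfy.

\begin{corollary}\label{cor:lzz}
If $f$ is long-zigzag and no non-degenerate interval shrinks, then \eqref{eq:Raines} holds.
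\end{corollary}

\begin{proof}
Every fold contains a critical point, so $\Phi(f)\subset\omega(C)$. It remains to show that each $x\notin\F$ has a coordinate outside $\omega(C)$.

Let $\eps$ be the long-zigzag constant. Every interval of length at least $\eps$ contains one of finitely many fixed non-degenerate intervals. By Proposition~\ref{prop:FRS}, there is $\delta>0$ such that all its iterates have length at least $\delta$. Use the setting of Lemma~\ref{lem:cross} for a tame full pull-back, with $2\rho<\delta$. Then $|M|<\eps$.

For $y\in N$ and $n>k$, consider the component of $f^{-(n-k)}(\Int M)$ containing $y_n$. By \eqref{eq:far} and \eqref{eq:diam}, its ends are mapped to different ends of $M$. So $f^{n-k}$ is injective on it, and $y_n\notin C$. Choose $j\ge k$ and an open $U\ni x_j$ with $\pi_j^{-1}(U)\subset N$. Then $U$ misses $f^i(C)$ for all $i\ge1$, so $x_j\notin\omega(C)$.
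\end{proof}

We next describe a family of leo maps which is also used in Section~\ref{sec:spiral}. Let $T$ be the piecewise linear map with three laps whose inverse branches are
$$\varphi_0(t)=t/3,\qquad\varphi_1(t)=(2-t)/3,\qquad\varphi_2(t)=(2+t)/3.$$
Let $\D$ be a family of pairwise disjoint non-degenerate closed intervals, each contained in a lap of $T$. Define $T_\D$ to equal $T$ outside the interiors of these intervals, and to map each third of each $D\in\D$ linearly onto $T(D)$. Then $T_\D$ is continuous, and each of its folds which lies in a lap of $T$ lies in some $D\in\D$.

The map $T_\D$ is leo. Indeed, if $J$ lies in a lap of $T$, then either $J\subset D$ for some $D\in\D$ or $T_\D(J)\supset T(J)$. In both cases $|T_\D(J)|\ge3|J|$. So every interval $J$ satisfies $T_\D(J)=I$ or $|T_\D(J)|\ge\frac32|J|$.

\begin{example}
Formula \eqref{eq:Raines} can fail for leo maps. Let $f=T_\D$, where $\D$ consists of the intervals $D_k=\varphi_2\varphi_1^k\varphi_0^k(I)$, $k\ge1$. They accumulate at $5/6$, which is therefore a critical point, and $f(5/6)=1/2$ is fixed. So $1/2\in\omega(C)$.

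However, $V=(1/3,2/3)$ is tame. The points $0$ and $1$ are fixed. A fold containing $1/3$ or $2/3$ has $1$ or $0$ in all its images. Any other fold $J$ lies in some $D_k$, and for $n>k$ the interval $f^n(J)$ meets $\{0\}\cup\{3^{-j}:j\ge0\}$. So $f^n(J)\subset V$ forces $n\le k$, and then $|f^n(J)|\le3^{n-1-2k}\le3^{-n}$. By Remark~\ref{rem:light} and Theorem~\ref{thm:single}, $(1/2,1/2,\ldots)$ is not a folding point.
\end{example}

\section{Essential critical points}\label{sec:pm}

Let $f$ be piecewise monotone, with $C=\{0=c_0<c_1<\dots<c_\ell=1\}$. The map is strictly monotone on each \emph{lap} $[c_i,c_{i+1}]$, and it changes direction at $c_1,\ldots,c_{\ell-1}$.

\begin{definition}
A \emph{cluster} is a maximal set $\{c_i,\ldots,c_j\}$, $i\le j$, such that $[c_i,c_j]$ shrinks. The interval $[c_i,c_j]$ is its \emph{hull}. A cluster is \emph{essential} if it has an odd number of elements or contains $0$ or $1$. The union of the essential clusters is denoted by $C^*$.
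\end{definition}

The clusters partition $C$, and the laps between neighbouring clusters are exactly those which do not shrink. By Proposition~\ref{prop:FRS}, we can fix $\delta>0$ such that all iterates of these laps have length at least $\delta$.

\begin{lemma}\label{lem:pm}
Let $V$ be an open interval, and let $(W_n)$ be its full pull-back or its pull-back along a backward orbit.
\begin{itemize}
\item[(a)] If $|V|<\delta$ and $W_n\cap C^*=\emptyset$ for all large $n$, then $(W_n)$ is tame.
\item[(b)] If $(W_n)$ is tame and $V'\subset V$ is compact, then $W_n\cap f^{-n}(V')\cap C^*=\emptyset$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $n$ be large. Then $0,1\notin W_n$, since $0,1\in C^*$. Let $J=[a,b]\subset W_n$ be a fold, with $a<b$. As $|f^n(J)|<\delta$, every lap contained in $J$ shrinks. So the non-empty set $J\cap C$ lies in one cluster, which is not essential. Let $Q=[c_i,c_j]$ be its hull. Then $J\subset(c_{i-1},c_{j+1})$. The cluster has an even number of elements, so $f$ has the same direction on $[c_{i-1},c_i]$ and on $[c_j,c_{j+1}]$.

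We claim that $f(a)=f(b)\in f(Q)$. This is clear if $a$ or $b$ lies in $Q$. Otherwise $a<c_i$ and $c_j<b$, and the common direction forces $f(a)=f(b)$ to lie between $f(c_i)$ and $f(c_j)$. Since $f$ is monotone on each component of $J\setminus Q$, the claim gives $f(J)\subset f(Q)$. Hence $\|J\|_n\le\max\{\|Q\|_n,2^{-n}\}$. There are finitely many hulls and each of them shrinks, so $\lambda_n\to0$.

(b) Choose $0<\eps<\delta$ such that all points of $I$ within distance $\eps$ of $V'$ lie in $V$. Suppose that some $c\in C^*$ lies in $W_n\cap f^{-n}(V')$ for infinitely many $n$. For these $n$, every interval $J\ni c$ with $|f^n(J)|\le\eps$ lies in $W_n$. In particular, the hull $Q=[c_i,c_j]$ of the cluster of $c$ lies in $W_n$ when such an $n$ is large. By tameness, $0,1\notin Q$. So the cluster has an odd number of elements.

By symmetry, assume that $f$ increases on $[c_{i-1},c_i]$ and decreases on $[c_j,c_{j+1}]$. Write $f(Q)=[\alpha,\beta]$ with $\alpha\le\beta$. These two laps do not shrink, so their images are not contained in $f(Q)$. Therefore
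$$w=\max\{f(c_{i-1}),f(c_{j+1})\}<\alpha.$$
For $s\in[w,\alpha]$, let $J_s\supset Q$ be the interval whose ends are the preimages of $s$ in these two laps. Then $f(J_s)=[s,\beta]$, so $|f^n(J_s)|$ is continuous in $s$ for $n\ge1$. For $s=w$ it is at least $\delta$, because $J_w$ contains one of the two laps. For $s=\alpha$ it equals $|f^n(Q)|$, which tends to $0$. So for each large $n$ some $J_s$ is a fold with $|f^n(J_s)|=\eps$. Thus $\lambda_n\ge\eps$ infinitely often, a contradiction.
\end{proof}

\begin{theorem}\label{thm:pm}
If $f$ is piecewise monotone, then $\Phi(f)=\omega(C^*)$. Hence $x\in\F$ if and only if $x_n\in\omega(C^*)$ for all $n\ge0$, and \eqref{eq:Raines} holds if and only if $\omega(C^*)=\omega(C)$.
\end{theorem}

\begin{proof}
If $t\notin\omega(C^*)$, then a small open interval around $t$ is tame by Lemma~\ref{lem:pm}(a). If $t$ lies in a tame open interval, apply Lemma~\ref{lem:pm}(b) to a compact neighbourhood $V'$ of $t$ to get $t\notin\omega(C^*)$. The description of $\F$ now follows from Theorem~\ref{thm:single}. Finally, $f$ maps each of $\omega(C)$ and $\omega(C^*)$ onto itself, so each of these sets is determined by its backward orbits.
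\end{proof}

\begin{example}\label{ex:lzz}
There is a long-zigzag map for which \eqref{eq:Raines} fails. Let $f$ be the piecewise linear map with vertices
$$(0,0),\quad(\tfrac14,\tfrac34),\quad(\tfrac12,\tfrac12),\quad(\tfrac34,\tfrac58),\quad(1,1).$$
The lap $[\frac14,\frac12]$ shrinks and the other two laps do not, so $C^*=\{0,1\}$. Thus $\F$ consists of $(0,0,\ldots)$ and $(1,1,\ldots)$; in fact $X$ is an arc by Theorem~\ref{thm:arc}. The fixed critical point $\frac12$ belongs to $\omega(C)$, but $(\frac12,\frac12,\ldots)\notin\F$.

To see that $f$ is long-zigzag, put $z_i=f^i(\frac14)=\frac12+2^{-i-1}$. By induction, the values of $f^n$ at its critical points are, from left to right,
$$0,\ z_1,\ \tfrac12,\ z_2,\ \tfrac12,\ \ldots,\ z_n,\ \tfrac12,\ 1.$$
Let $a<b$, and suppose that $f^n$ maps $(a,b)$ into the interior of $[f^n(a),f^n(b)]$ but is not injective on $[a,b]$. Then $f^n$ has a local minimum in $(a,b)$, whose value is $\frac12$. So one of $f^n(a),f^n(b)$ is below $\frac12$. Such values occur only on the first lap of $f^n$, so $a$ lies in that lap and $(a,b)$ contains the first maximum. Hence $|f^n(a)-f^n(b)|>z_1-\frac12=\frac14$.
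\end{example}

\section{Retractability and endpoints}\label{sec:end}

Let $f$ again be an arbitrary map. We say that a closed interval $A$ \emph{lifts along} a backward orbit $x$ if, for every $n\ge0$, it is the image under $f^n$ of an interval containing $x_n$. Two sets are \emph{incomparable} if neither contains the other. Part (b) of the next proposition is a reformulation of the endpoint criterion of Barge and Martin \cite[Theorem 1.4]{BM}.

\begin{proposition}\label{prop:ends}
Let $x\in\ilim\{I,f\}$.
\begin{itemize}
\item[(a)] $x\notin\LL$ if and only if, for some $m$, an open interval has a tame pull-back along $(x_m,x_{m+1},\ldots)$.
\item[(b)] $x\notin\E$ if and only if, for some $m$, two incomparable closed intervals lift along $(x_m,x_{m+1},\ldots)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Sufficiency follows from Lemma~\ref{lem:cross} applied to $\hat f^{-m}(x)$. For necessity, let $h\colon[-1,1]\to X$ be an embedding with $h(0)=x$. Choose $m$ and an open interval $V\ni x_m$ which misses both points $\pi_m(h(\pm1))$. Let $(V_n)$ be its pull-back along $x$ from level $m$. By Lemma~\ref{lem:family}(b), for large $n$ the interval $V_n$ lies strictly between the points $\pi_n(h(\pm1))$. So $(V_n)$ is tame by Lemma~\ref{lem:family}(a), and we reindex it.

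(b) Two incomparable subcontinua containing $x$ have incomparable $m$-th projections for large $m$, and these projections lift. Conversely, let $A$ lift along $(x_m,x_{m+1},\ldots)$. Every interval of the pull-back of $A$ along $x$ from level $m$ is then mapped onto $A$. The inverse limit of this pull-back is a continuum containing $x$, and by compactness its $m$-th projection is $A$. So incomparable intervals give incomparable subcontinua.
\end{proof}

Since $\F$ is invariant under $\hat f^{-1}$, Theorem~\ref{thm:single} and Proposition~\ref{prop:ends} immediately give the following.

\begin{theorem}\label{thm:FEgen}
Let $f$ be any map.
\begin{itemize}
\item[(a)] $\F=\LL$ if and only if no open interval has a tame pull-back along a backward orbit in $\Phi(f)$.
\item[(b)] $\F=\E$ if and only if there is no backward orbit in $\Phi(f)$ along which two incomparable closed intervals lift.
\end{itemize}
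\end{theorem}

For piecewise monotone maps, these conditions can be expressed through critical points and periodic intervals.

\begin{definition}\label{def:retr}
A piecewise monotone map $f$ is \emph{essentially retractable} if some open interval has a pull-back $(V_n)$ along a backward orbit in $\omega(C^*)$ such that $V_n\cap C^*=\emptyset$ for all $n$.

A non-degenerate closed interval $P$ with $f^p(P)=P$ is \emph{two-sided} if there are two incomparable closed intervals each of which is, for every $j\ge0$, the image under $f^{jp}$ of an interval containing $P$.
\end{definition}

The first notion is the retractability of \cite{AC}, with $C^*$ in place of $C$. By shifting the backward orbit, it is enough to require $V_n\cap C^*=\emptyset$ for all large $n$.

\begin{theorem}\label{thm:FEpm}
Let $f$ be piecewise monotone.
\begin{itemize}
\item[(a)] $\F=\LL$ if and only if $f$ is not essentially retractable.
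\item[(b)] $\F=\E$ if and only if $f$ is not essentially retractable and no two-sided periodic interval meets $\omega(C^*)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) If a pull-back misses $C^*$, then the pull-back of a small enough subinterval along the same orbit is tame, by Lemma~\ref{lem:pm}(a). If a pull-back is tame, then the pull-back of a compactly contained subinterval misses $C^*$ for large $n$, by Lemma~\ref{lem:pm}(b). Now apply Theorems~\ref{thm:pm} and~\ref{thm:FEgen}(a).

(b) ($\Rightarrow$) By (a), $f$ is not essentially retractable. Suppose that a two-sided interval $P=f^p(P)$ meets $\omega(C^*)$. The compact set $P\cap\omega(C^*)$ is mapped into itself by $f^p$, so it contains a backward orbit of $f^p$. Hence there is $x\in\F$ with $x_{jp}\in P$ for all $j$. The two intervals of Definition~\ref{def:retr} lift along $x$, so $x\notin\E$.

($\Leftarrow$) Suppose that $f$ is not essentially retractable and $\F\neq\E$. We find a two-sided interval meeting $\omega(C^*)$. By Theorem~\ref{thm:FEgen}(b), there are a backward orbit $x$ in $\omega(C^*)$ and points $u<u'\le x_0\le v'<v$ such that $[u,v']$ and $[u',v]$ lift along $x$. So for each $n$ there are $a_n,b_n$ with
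$$f^n(a_n)=u,\quad f^n([a_n,x_n])\subset[u,v'],\qquad f^n(b_n)=v,\quad f^n([x_n,b_n])\subset[u',v].$$
Neither of $[a_n,x_n]$ and $[x_n,b_n]$ contains the other, so $a_n$ and $b_n$ lie on opposite sides of $x_n$.

Choose $u<u''<u'$ and $v'<v''<v$, and let $(V_n)$ be the pull-back of $V=(u'',v'')$ along $x$. Then $V_n$ lies strictly between $a_n$ and $b_n$, and $f^n$ maps its ends to $u''$ and $v''$. This has two consequences. First,
\begin{equation}\label{eq:two}
f^n([a_n,x_n]\cup\overline{V_n})=[u,v''],\qquad f^n([x_n,b_n]\cup\overline{V_n})=[u'',v].
\end{equation}
Second, for $n\ge1$, $f$ maps $V_n$ into $V_{n-1}$ and its ends to different ends of $V_{n-1}$. So $V_n$ contains an even number of critical points, and it contains neither $0$ nor $1$.

Take an open interval $V'\ni x_0$ with $\overline{V'}\subset V$. Since $f$ is not essentially retractable, some $c\in C^*$ lies in the $n$-th pull-back of $V'$ along $x$ for infinitely many $n$. The hull of its cluster shrinks, so the whole cluster lies in $V_n$ when such an $n$ is large. The cluster therefore contains neither $0$ nor $1$, and so it has an odd number of elements. By parity, $V_n$ contains a critical point $c'$ of another cluster. We may take the same $c'$ for infinitely many $n$.

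The interval $J=[c,c']$ does not shrink. Let $p$ be given by Proposition~\ref{prop:FRS}. Choose $s$ such that $J\subset V_n$ for infinitely many $n\equiv s\pmod p$, and let $P=\lim_if^{ip+s}(J)$. For fixed $j$ and all large such $n$ we have $f^{n-jp}(J)\subset V_{jp}$. Hence $P\subset\overline{V_{jp}}$ for every $j$, and \eqref{eq:two} shows that $P$ is two-sided. Finally, $P$ contains the accumulation points of $(f^{ip+s}(c))_i$, which lie in $\omega(C^*)$.
\end{proof}

If $f$ is also leo, then $C^*=C$, and the only periodic interval is $I$, which is not two-sided. We thus recover the criterion of \cite[Section 6]{AC} for these maps. In general the second condition in (b) cannot be omitted. The piecewise linear map with vertices $(0,0)$, $(\frac13,\frac23)$, $(\frac23,\frac13)$, $(1,1)$, considered in \cite{AC}, has $\omega(C^*)=C^*=C$ and so is not essentially retractable. Yet $[\frac13,\frac23]$ is two-sided, because $[0,\frac23]$ and $[\frac13,1]$ are each mapped onto themselves.

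\section{Double spirals}\label{sec:spiral}

In \cite{AC}, a point of $\ilim\{I,g_i\}$ is called a \emph{$B$-endpoint} if, for every $i$, it is an end of the maximal arc through it on which $\pi_i$ is injective. A \emph{double spiral point} is a $B$-endpoint which is not an $L$-endpoint. Thus $w$ is a double spiral point provided that it is interior to some arc and no projection is injective on an arc having $w$ in its interior.

\begin{theorem}\label{thm:spiral}
There is a leo map $f$ such that every inverse limit $\ilim\{I,g_i\}$ homeomorphic to $\ilim\{I,f\}$ contains a double spiral point.
\end{theorem}

\begin{proof}
Let $Z_1,Z_2,\ldots$ list the non-degenerate closed subintervals of $I$ with rational ends, each infinitely often. The intervals $\varphi_1\varphi_0^k\varphi_2(I)$, $k\ge1$, are pairwise disjoint and lie in the middle lap of $T$. Put
$$D_k=\varphi_1\varphi_0^k\varphi_2(Z_k),\qquad f=T_{\{D_k:\,k\ge1\}},\qquad X=\ilim\{I,f\}.$$
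Then $f$ is leo, and $\varphi_0$ and $\varphi_2$ are inverse branches of $f$.

Given a homeomorphism $X\to\ilim\{I,g_i\}$, let $p_i\colon X\to I$ be its coordinates. They have two properties. If $y\ne z$, then $p_i(y)\neq p_i(z)$ for all large $i$. If $p_i$ is not injective on a set, then neither is $p_l$ for $l\le i$.

\emph{Step 1: construction of an arc.} We define integers $n_r\ge r$ and closed intervals $J^r$ with $f^{n_r}(J^r)=I$, starting with $n_0=0$ and $J^0=I$. Given $n_r$ and $J^r$, choose a non-degenerate interval $Z=[\alpha,\beta]\subset J^r$ with rational ends such that
$$f^{n_r}(Z)\subset[\tfrac13,\tfrac23],\qquad\|Z\|_{n_r}\le2^{-r}.$$
Let $y,z\in X$ be given by $y_{n_r+1+j}=\varphi_0^j\varphi_2(\alpha)$ and $z_{n_r+1+j}=\varphi_0^j\varphi_2(\beta)$ for $j\ge0$. Choose $i\ge r$ with $\gamma=|p_i(y)-p_i(z)|>0$. Then choose $k$ with $Z_k=Z$ so large that $p_i$ differs by less than $\gamma/2$ at any two points within distance $2^{-k}$. Put
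$$n_{r+1}=n_r+k+2,\qquad J^{r+1}=\varphi_1\varphi_0^k\varphi_2(J^r).$$

The map $f^{k+2}$ takes $J^{r+1}$ onto $J^r$, and ends to ends. Its first step has all its folds inside $D_k$, and its other steps are injective. Moreover $\|D_k\|_{n_{r+1}}\le\max\{\|Z\|_{n_r},2^{-n_r}\}\le2^{-r}$. By Theorem~\ref{thm:arc},
$$K=\{x\in X: x_{n_r}\in J^r\text{ for all }r\}$$
is an arc. By Observation~\ref{obs:ends}, its ends have zeroth coordinates $0$ and $1$.

\emph{Step 2: small subarcs which are not embedded.} Fix $r$ and keep the notation of the $r$-th step. There are points $t_1<t_2<t_3$ in $D_k$ with
$$f(t_1)=f(t_3)=\varphi_0^k\varphi_2(\alpha),\qquad f(t_2)=\varphi_0^k\varphi_2(\beta).$$
Choose $w^1,w^3\in K$ whose $n_{r+1}$-th coordinates are $t_1,t_3$, and let $K^r\subset K$ be the arc joining them. It contains a point $w^2$ whose $n_{r+1}$-th coordinate is $t_2$. The points $w^1,w^3$ are within distance $2^{-k}$ of $y$, and $w^2$ is within distance $2^{-k}$ of $z$. So $p_i(w^2)$ is greater than both, or smaller than both, of $p_i(w^1)$ and $p_i(w^3)$. Hence $p_i$ is not injective on $K^r$, and neither is $p_l$ for any $l\le r$.

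Since $d(w^1,w^3)\le2^{-n_{r+1}}$ and $K$ is an arc, $\diam K^r\to0$. Also $\pi_0(w^1)\in[\frac13,\frac23]$. So a subsequence of $(K^r)$ converges to a point $w$ in the interior of $K$.

\emph{Step 3: conclusion.} Let $A\subset X$ be any arc with $w$ in its interior. Since $A\cap K$ is connected and $X$ contains no simple triod, $A$ contains a neighbourhood of $w$ in $K$. So $A\supset K^r$ for infinitely many $r$, and no $p_l$ is injective on $A$. The image of $w$ in $\ilim\{I,g_i\}$ is therefore a double spiral point.
\end{proof}

The map above has infinitely many critical points, and we do not know whether this is necessary.

\begin{question}
Does the inverse limit of every piecewise monotone map have a representation without double spiral points?
\end{question}

\end{document}
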